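\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}

\def\<{\langle}
\def\>{\rangle}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\fa{{\mathfrak a}}
\def\fm{{\mathfrak m}}
\def\ii{{\mathbf i}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
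\numberwithin{equation}{section}

\begin{document}
\title{The exact singularities of Euler--Mellin integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkesch, Forsg{\aa}rd, and Passare showed that an Euler--Mellin integral is an entire function times one Gamma function for each facet of a Newton polytope. We replace this upper bound for the singularities by an equality, valid in every dimension and at every parameter. As the coefficients vary, the normalized integrals generate the same module of meromorphic germs as an explicit finite list of rational functions. This yields the optimal Gamma factor, the parameters at which the remaining entire function vanishes identically, and the order to which it vanishes. We also determine the polar divisor of each individual integral.
\end{abstract}

\maketitle
\parskip=1ex
\parindent0pt

\section{Introduction}

The Gauss hypergeometric function shows both the use and the limits of describing the singularities of an integral by Gamma functions. For $|\arg c|<\pi$,
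\begin{equation}\label{eq:gauss}
\int_{\RR_+^2}\frac{z_1^{s_1}z_2^{s_2}}{(1+z_1+z_2+cz_1z_2)^t}\frac{dz}{z}
=\frac{\Gamma(s_1)\Gamma(s_2)\Gamma(t-s_1)\Gamma(t-s_2)}{\Gamma(t)^2}\,{}_2F_1(s_1,s_2;t;1-c).
\end{equation}
The four Gamma functions in the numerator account for all poles, but they overstate the singularity where their polar hyperplanes meet. At the origin their product has a pole of order four, while the integral has one of order two. Correspondingly, the entire function ${}_2F_1/\Gamma(t)$ vanishes for every $c$ as soon as $s_1$ and $t-s_1$ are both nonpositive integers.

The left side of \eqref{eq:gauss} is an instance of the \emph{Euler--Mellin integral}
\[
M_f(s,t):=\int_{\RR^n_+}\frac{z^s}{f_1(z)^{t_1}\cdots f_m(z)^{t_m}}\,\frac{dz_1\cdots dz_n}{z_1\cdots z_n}.
\]
Suppose that the $f_i$ are completely nonvanishing on $\RR_+^n$ and that the Newton polytope $\Delta$ of their product has dimension $n$. The main theorem of Berkesch, Forsg{\aa}rd, and Passare \cite[\S2]{BFP}, which extends one of Nilsson and Passare \cite{NP}, states that
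\begin{equation}\label{eq:BFP}
M_f(s,t)=\Phi_f(s,t)\prod_{k=1}^N\Gamma(\ell_k),\qquad \ell_k:=\<\mu_k,s\>-\<\nu_k,t\>,
\end{equation}
with $\Phi_f$ entire. Here $\mu_1,\dots,\mu_N$ are the primitive inner facet normals of $\Delta$, and $\nu_k^i$ is the minimum of $\<\mu_k,\cdot\>$ on $\supp(f_i)$. They point out that $\Phi_f$ can have superfluous zeros, which obstruct its use as an $A$-hypergeometric function. They identify two sources of such zeros, and they compute an example in which a further zero sits at a rank-jumping parameter.

This paper determines all zeros that are independent of the coefficients, together with their multiplicities. Put $\beta=(t,s)$ and $I_f=\Gamma(t_1)\cdots\Gamma(t_m)M_f$, and let $A$ be the Cayley configuration of the $f_i$. Each face $G$ of the cone $\RR_{\ge0}A$ has a rational function $\chi_G$, the Laplace transform of its normal cone. Our main result, Theorem~\ref{thm:main}, states that at every $\beta_0\in\CC^{m+n}$,
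\begin{equation}\label{eq:intro}
\sum_{f}\cO_{\beta_0}\cdot I_f(\beta)\ =\sum_{G\,:\,-\beta_0\in\NN A+\CC G}\cO_{\beta_0}\cdot\chi_G(\beta-\beta_0).
\end{equation}
Here $\cO_{\beta_0}$ is the ring of holomorphic germs, and the coefficients of $f$ run through an arbitrarily small ball around the given ones. The hypotheses are those of \eqref{eq:BFP}. In particular, the coefficients are complex, $\Delta$ need not be simple, and $\NN A$ need not be normal. From \eqref{eq:intro} we obtain the optimal replacement for the Gamma factor in \eqref{eq:BFP}. For general coefficients, the remaining entire function vanishes at $\beta_0$ to an order equal to the number of facets on the right of \eqref{eq:intro}, minus the largest codimension of a face occurring there.

For a single $f$, cancellation can remove poles. In Theorem~\ref{thm:poles} we find the polar divisor of every $M_f$, and we show that only finitely many poles can be lost, with a bound independent of the coefficients. We do not claim that this last bound is sharp. Complete nonvanishing cannot be dropped from these results: for positive polynomials it is necessary even for \eqref{eq:BFP}, see Remark~\ref{rem:necessary}.

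The closest earlier work is that of Berkesch, Forsg{\aa}rd, and Matusevich \cite{BFM} on the case $m=n=1$. They use the same normalization as we do, and they study the resulting function along the polar lines and at their intersections. In arbitrary dimension and for positive coefficients, Arkani-Hamed, He, and Lam \cite{AHL} identified the leading term at $\beta_0=0$ with the canonical function of a polytope; see also \cite{MMT}. Cutting the domain of integration along a fan is the method of geometric sector decomposition \cite{KU}, used recently in \cite{Pol}. Salvatori \cite{Sal} and Schnetz \cite{Sch} give procedures for computing Laurent expansions along a line in parameter space. To our knowledge, \eqref{eq:intro} and the resulting description of the zeros are new for $n\ge2$.

\subsection*{Outline}
In \S\ref{sec:partial}, we expand $I_f$ in partial fractions, which gives one inclusion in \eqref{eq:intro}. The leading coefficients and the polar divisor are computed in \S\ref{sec:poles}. The opposite inclusion rests on a nonvanishing theorem, proved in \S\ref{sec:nonvanishing}. In \S\ref{sec:main}, we assemble the main result. We close in \S\ref{sec:examples} with an application to $A$-hypergeometric functions and two examples.

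\section{Partial fraction expansion of Euler--Mellin integrals}
\label{sec:partial}

In this section we construct the meromorphic continuation in a form that records how the polar hyperplanes interact. We write $\ii=\sqrt{-1}$ and $\NN=\{0,1,2,\dots\}$, and we use multi-index notation.

\begin{convention}\label{conv}
Throughout, $f_1,\dots,f_m$ are Laurent polynomials in $n\ge1$ variables, with Newton polytopes $\Delta_i$ whose sum $\Delta$ has dimension $n$. Each $f_i$ is \emph{completely nonvanishing} on $\RR^n_+$: for every face of $\Delta_i$, including $\Delta_i$, the sum of the terms of $f_i$ with exponent in that face has no zero in $\RR_+^n$. A continuous branch of each $\log f_i$ on $\RR_+^n$ is fixed.
\end{convention}

The integrals over $\operatorname{Arg}^{-1}(\theta)$ of \cite[\S3]{BFP} reduce to this case by a rotation of the variables. Our results therefore apply to every component of the complement of the closed coamoeba.

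Set $d:=m+n$ and $A_i:=\{(e_i,\alpha)\mid\alpha\in\supp(f_i)\}\subset\ZZ^d$, and let $A:=\bigcup_iA_i$. For $a=(e_i,\alpha)$, let $c_a$ be the coefficient of $z^\alpha$ in $f_i$. The cone $C:=\RR_{\ge0}A$ is pointed of dimension $d$. For a facet $F$ of $C$, let $\ell_F$ be the primitive integral linear form that vanishes on $F$ and is nonnegative on $C$. For $\xi=(\eta,x)\in\RR^m\times\RR^n$, put
\[
g_i(\xi):=e^{\eta_i}f_i(e^x)=\sum_{a\in A_i}c_ae^{\<a,\xi\>}
\qquad\text{and}\qquad h_i(\xi):=\max_{a\in A_i}\<a,\xi\>.
\]

Embed $\RR^n$ in $\RR^A$ by $y_{(e_i,\alpha)}=e^{\<\alpha,x\>}/\sum_{\alpha'\in\supp(f_i)}e^{\<\alpha',x\>}$, and let $X$ be the closure of the image. This compact semialgebraic set is the nonnegative part of a projective toric variety. It is homeomorphic to $\Delta$, and the translation action of $\RR^n$ extends to it, with one orbit for each face of $\Delta$; see \cite[\S\S4.1--4.2]{Ful}. The orbits are semialgebraic submanifolds of $\RR^A$. Complete nonvanishing says that no function $\sum_{a\in A_i}c_ay_a$ has a zero on $X$. Hence $\arg f_i$ extends continuously to $X$, and
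\begin{equation}\label{eq:bounded}
\log g_i-h_i\quad\text{is bounded on }\RR^d.
\end{equation}
We fix an open ball $U\subset(\CC\setminus\{0\})^A$ around the given coefficients on which complete nonvanishing persists, and we continue the logarithms over $U$.

By \eqref{eq:bounded}, the function $e^{\<s,x\>}f(e^x)^{-t}$ decays exponentially when $\beta=(t,s)$ has real part in $\inter(C)$. There we define
\[
I_f(\beta)=I(\beta,c):=\Gamma(t_1)\cdots\Gamma(t_m)\,M_f(s,t).
\]
Differentiation under the integral sign, the identity $f^{-t}=f_if^{-t-e_i}$, and integration by parts give the familiar relations
\begin{equation}\label{eq:contig}
\frac{\partial I_f}{\partial c_a}(\beta)=-I_f(\beta+a)
\qquad\text{and}\qquad
I_f(\beta)\,\beta=\sum_{a\in A}c_aI_f(\beta+a)\,a.
\end{equation}

\begin{dfn}
For a face $G$ of $C$, possibly $0$ or $C$, let
\[
\sigma_G:=\{\xi\in G^\perp\mid\<a,\xi\>\le0\text{ for all }a\in A\}
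\qquad\text{and}\qquad
\chi_G(\beta):=\int_{\sigma_G}e^{\<\beta,\xi\>}\,d\xi,
\]
where $d\xi$ is Lebesgue measure on $G^\perp$, so that $\chi_C=1$. Let $Q:=\NN A$, and let
\[
Q_f:=\{(r,\alpha)\mid r\in\NN^m,\ \alpha\in\supp(f_1^{r_1}\cdots f_m^{r_m})\}\subseteq Q.
\]
For $\beta_0\in\CC^d$, define the sets of faces
\[
\cR(\beta_0):=\{G\mid-\beta_0\in Q+\CC G\}
\qquad\text{and}\qquad
\cR_f(\beta_0):=\{G\mid-\beta_0\in Q_f+\CC G\}.
\]
\end{dfn}

Both sets are closed under passing to larger faces. The set $\cR(\beta_0)$ consists of the faces for which Saito's invariant $E_G(-\beta_0)$ is nonempty \cite{Sai}. The function $\chi_G$ is positive on $\inter(C)$, homogeneous of degree $-\codim G$, and invariant under translation by $\CC G$. A triangulation of $\sigma_G$ without new rays shows that $\chi_G\prod_{F\supseteq G}\ell_F$ is a polynomial.

Given $G$, write $g_i=g_{i,G}+\tilde g_i$, where $g_{i,G}$ collects the terms with $a\in G$. Define numbers $b^G_u$ by the formal expansion
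\[
\exp(-\tilde g_1-\dots-\tilde g_m)=\sum_{u\in Q}b^G_u\,e^{\<u,\xi\>}.
\]
For fixed $r$, the terms with $u=(r,\alpha)$ add up to $(-\tilde g)^r/r!$. In particular, the support of this series is $Q_f$ when $G=0$. Multiplication by $\exp(\pm\sum_ig_{i,G})$ respects the splitting of a series according to the cosets of $\RR G$. Therefore
\begin{equation}\label{eq:support}
\{u\mid b_u^G\ne0\}+\RR G=Q_f+\RR G.
\end{equation}

The next two lemmas allow us to integrate over polyhedra using only the cones $\sigma_G$. Subdividing these cones would introduce singularities that cancel in the end.

\begin{lem}\label{lem:pyramid}
Each $\beta_0\in\CC^d$ has a neighborhood on which, for every face $G$ and every $u\in\ZZ^d$, the function $\chi_G(\beta+u)$ is a linear combination of the functions
\[
\chi_{G'}(\beta-\beta_0)\qquad\text{with }G'\supseteq G\text{ and }\beta_0+u\in\CC G',
\]
with holomorphic coefficients that are bounded independently of $u$.
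\end{lem}
\begin{proof}
The nonzero numbers among the $\ell_F(\beta_0+u)$ are bounded away from zero. Hence, on a neighborhood of $\beta_0$, the corresponding functions $1/\ell_F(\beta+u)$ are uniformly bounded. We induct on $\codim G$. If $\beta_0+u\in\CC G$, then $\chi_G(\beta+u)=\chi_G(\beta-\beta_0)$. Otherwise $\ell_F(\beta_0+u)\neq0$ for some facet $F\supseteq G$. The cone $\sigma_G$ is subdivided into the pyramids $\sigma_F+\sigma_{G'}$, where $\sigma_{G'}$ runs over the facets of $\sigma_G$ that do not contain the ray $\sigma_F$. Thus $\ell_F\chi_G$ is a linear combination of these $\chi_{G'}$ with constant coefficients, and the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem:cells}
Let $P\subset\RR^d$ be a polyhedron with recession cone $\sigma_G$. Up to sets of smaller dimension, $P$ is a finite disjoint union of cells $K+\sigma_{G'}$, where $G'\supseteq G$, the set $K\subseteq P$ is a polytope, and addition is injective on $K\times\sigma_{G'}$.
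\end{lem}
\begin{proof}
This is the standard construction of a mixed subdivision. Write $P=P_0+\sigma_G$ with $P_0$ a polytope. The addition map $P_0\times\sigma_G\to P$ has compact fibers, and we select the lexicographically least point of each. A point is selected exactly when no lexicographically negative vector in the kernel of addition is a feasible direction at that point. This condition depends only on the relatively open face containing the point. So the selected points form a union of relatively open faces of $P_0\times\sigma_G$, which maps bijectively onto $P$. Those of dimension $\dim P$ give the cells.
\end{proof}

The following is a multivariate version of Prym's classical partial fraction expansion of the Gamma function.

\begin{thm}\label{thm:partial}
There are entire functions $\varphi_{G,u}$, whose suprema on any compact set are summable, such that
\begin{equation}\label{eq:global}
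I_f(\beta)=\sum_G\sum_{u\in Q_f}\varphi_{G,u}(\beta)\,\chi_G(\beta+u).
\end{equation}
This series continues $I_f$ meromorphically to $\CC^d$. Near each $\beta_0\in\CC^d$, there are holomorphic functions $\varphi_G$ such that
\begin{equation}\label{eq:local}
I_f(\beta)=\sum_{G\in\cR_f(\beta_0)}\varphi_G(\beta)\,\chi_G(\beta-\beta_0).
\end{equation}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:pyramid}, it is enough to prove \eqref{eq:global} for $\Re\beta\in\inter(C)$. The function
\[
R(\tau,\lambda):=\Gamma(\tau)e^{-\tau\lambda}-\sum_{j\ge0}\frac{(-e^\lambda)^j}{j!\,(\tau+j)}
\]
is entire on $\CC^2$, since the residues cancel. For $\Re\tau>0$, the sum equals $\int_{-\infty}^0\exp(\tau\rho-e^{\lambda+\rho})\,d\rho$. Taking $\tau=t_i$ and $\lambda=\log f_i(e^x)-h_i(0,x)$, and substituting $\rho=\eta_i+h_i(0,x)=h_i(\xi)$, we find that
\[
\Gamma(t_i)f_i(e^x)^{-t_i}=\int_{h_i(\xi)\le0}e^{t_i\eta_i-g_i(\xi)}\,d\eta_i
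+\Bigl[e^{t_i\eta_i}R(t_i,\log g_i(\xi))\Bigr]_{h_i(\xi)=0}.
\]
Multiply these identities together and integrate against $e^{\<s,x\>}dx$. The result is
\begin{equation}\label{eq:split}
I_f(\beta)=\sum_{B\subseteq\{1,\dots,m\}}\int_{D_B}e^{\<\beta,\xi\>}
\Bigl(\,\prod_{i\notin B}e^{-g_i}\prod_{i\in B}R(t_i,\log g_i)\Bigr)\,dx\prod_{i\notin B}d\eta_i,
\end{equation}
where $D_B:=\{\xi\in\sigma_0\mid h_i(\xi)=0\text{ for }i\in B\}$. The expression in parentheses is bounded on $D_B$ by \eqref{eq:bounded}, so each integral converges absolutely. Also by \eqref{eq:bounded}, there is a $\kappa>0$ with $|g_i|\ge\kappa$ on $D_B$ for $i\in B$.

Up to a null set, $D_B$ is a union of faces of $\sigma_0$ of dimension $d-|B|$. On each of them the measure in \eqref{eq:split} is a multiple of Lebesgue measure. Choose $T>0$ with $e^{-T}\sum_a|c_a|\le\kappa/4$, cut these faces by all hyperplanes $\<a,\xi\>=-T$ with $a\in A$, and let $P$ be one of the resulting polyhedra. Each $a\in A$ satisfies either $-T\le\<a,\xi\>\le0$ on $P$ or $\<a,\xi\>\le-T$ on $P$. So the recession cone of $P$ is a face $\sigma_G$ of $\sigma_0$, and every $a$ of the first kind lies in $G$. It follows that
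\begin{equation}\label{eq:small}
\sum_{a\notin G}|c_a|e^{\<a,\xi\>}\le\kappa/4\qquad\text{on }P.
\end{equation}

For $i\in B$ we now have $|g_{i,G}|\ge3\kappa/4$ on $P$. With the principal branch in the last term,
\[
\log g_{i,G}:=\log g_i-\log(1+\tilde g_i/g_{i,G})
\]
is continuous and bounded on $P$. It is invariant under translation by $\sigma_G$, because its exponential is. Expand the parenthesis in \eqref{eq:split} as a Taylor series in $(g_i)$ around $(g_{i,G})$. This gives $\sum_{r\in\NN^m}E_r(t,\xi)\,\tilde g^{\,r}$, where $E_r$ is entire in $t$ and invariant under $\sigma_G$. Cauchy's estimates on the polydisk of radius $\kappa/2$ yield $E_r=O((2/\kappa)^{|r|})$, uniformly for $\xi\in P$ and for $t$ in a compact set. By \eqref{eq:small}, the absolute values of the terms of $\tilde g^{\,r}$ add up to at most $(\kappa/4)^{|r|}$ on $P$.

We may therefore integrate term by term over a cell $K+\sigma_{G'}$ of Lemma~\ref{lem:cells}. Up to a constant factor, we obtain
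\[
\sum_{u=(r,\alpha)}\Bigl((-1)^{|r|}\,r!\,b_u^G\int_KE_r(t,\xi)\,e^{\<\beta+u,\xi\>}\,d\xi\Bigr)\chi_{G'}(\beta+u).
\]
The coefficients are entire, since $K$ is compact. On a compact set, the suprema of those with a given $r$ add up to $O(2^{-|r|})$. Finally, \eqref{eq:support} lets us replace each $u$ with $b_u^G\ne0$ by an element of $Q_f$ congruent to it modulo $\RR G$. This does not change $\chi_{G'}(\beta+u)$.
\end{proof}

\section{Leading coefficients and the polar divisor}
\label{sec:poles}

We next show that, for each individual $f$, every kind of singularity allowed by \eqref{eq:local} occurs. For a meromorphic germ at $\gamma$, let $\ord_\gamma$ be the order of vanishing of its numerator minus that of its denominator.

Fix a face $G$ and a point $\beta_1\in\inter(C)$, and let
\[
\Omega_G:=\{\gamma\in\CC^d\mid\Re\ell_F(\gamma)>0\text{ for all facets }F\not\supseteq G\}.
\]
This set is stable under adding elements of $Q$. If $\gamma\in\Omega_G$, then every facet in $\cR(\gamma)$ contains $G$, and hence so does every face in $\cR(\gamma)$. By \eqref{eq:local} and homogeneity, the limit
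\[
L_G(\gamma):=\lim_{\lambda\downarrow0}\frac{I_f(\gamma+\lambda\beta_1)}{\chi_G(\lambda\beta_1)}
\]
exists. It equals $\varphi_G(\gamma)$ if $G\in\cR_f(\gamma)$, and it is zero otherwise. When $L_G(\gamma)\ne0$, we have $\ord_\gamma I_f=-\codim G$.

Let $B_G:=\{i\mid A_i\cap G\ne\varnothing\}$ and $V_G:=\{x\in\RR^n\mid(0,x)\in\RR G\}$. The subspace $W:=\RR^{B_G}\times V_G$ has the dimension of $G$ and meets $G^\perp$ trivially, so $\RR^d=W\oplus G^\perp$. For $i\in B_G$, define the truncation $f_{i,G}$ by $g_{i,G}=e^{\eta_i}f_{i,G}(e^x)$. If $\xi''$ lies in the relative interior of $\sigma_G$, then $g_i(\xi'+\xi''/\lambda)\to g_{i,G}(\xi')\neq0$ as $\lambda\downarrow0$, locally uniformly in $(\xi',\xi'')$. Thus $\log g_i$ induces a branch of $\log f_{i,G}$, which is independent of $\xi''$ by connectedness. For $\gamma=(t,s)\in\CC G\cap\Omega_G$, the point $\Re\gamma$ lies in the relative interior of $G$, and we set
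\[
I_G(\gamma):=\prod_{i\in B_G}\Gamma(t_i)\int_{V_G}e^{\<s,x\>}\prod_{i\in B_G}f_{i,G}(e^x)^{-t_i}\,dx.
\]
We scale $dx$ so that the measures on $W$ and $G^\perp$ multiply to Lebesgue measure on $\RR^d$. If $V_G=0$, then $I_G$ has no zeros. Otherwise, in a basis of $V_G\cap\ZZ^n$, the $f_{i,G}$ become Laurent polynomials satisfying Convention~\ref{conv}, with Cayley configuration linearly isomorphic to $A\cap G$, and $I_G$ is a positive multiple of their normalized integral.

\begin{pro}\label{pro:leading}
For $\gamma\in\Omega_G$, the limit $L_G(\gamma)$ is given by the finite sum
\[
L_G(\gamma)=\sum_{u\in Q\,:\,\gamma+u\in\CC G}b_u^G\,I_G(\gamma+u).
\]
In particular, $L_G(\gamma)=I_G(\gamma)$ if also $\gamma\in\CC G$.
\end{pro}
\begin{proof}
We begin with the last assertion. Integration in $\eta$ shows that, for $\Re\beta\in\inter(C)$,
\[
I_f(\beta)=\int_{\RR^d}\exp\Bigl(\<\beta,\xi\>-\sum_i|g_i(\xi)|-\ii\sum_it_i\arg g_i(\xi)\Bigr)d\xi.
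\]
Put $\beta=\gamma+\lambda\beta_1$ and $\xi=\xi'+\xi''/\lambda$, with $\xi'\in W$, $\xi''\in G^\perp$, and $0<\lambda\le1$. The Jacobian is $\lambda^{-\codim G}=\chi_G(\lambda\beta_1)/\chi_G(\beta_1)$, and
\[
\<\beta,\xi\>=\<\gamma,\xi'\>+\<\beta_1,\lambda\xi'+\xi''\>.
\]
Let $\lambda\downarrow0$. If $\xi''\notin\sigma_G$, the integrand tends to zero by \eqref{eq:bounded}. If $\xi''$ is in the relative interior of $\sigma_G$, then $\log g_i(\xi)\to\log g_{i,G}(\xi')$ for $i\in B_G$, while $g_i(\xi)$ and $t_i\arg g_i(\xi)$ tend to zero for $i\notin B_G$. The pointwise limit thus has integral $I_G(\gamma)\chi_G(\beta_1)$.

To dominate the integrand, let $h$ and $h_G$ be the support functions of $\{0\}\cup A$ and $\{0\}\cup(A\cap G)$. By \eqref{eq:bounded}, for each $K>0$ there is a $K'$ with
\[
\sum_i|g_i(\xi)|\ \ge\ 2Kh(\xi)-K'\ \ge\ Kh_G(\xi')+Kh(\lambda\xi'+\xi'')-K'.
\]
For large $K$, the homogeneous functions $Kh_G-\<\Re\gamma,\cdot\>$ on $W$ and $Kh-\<\beta_1,\cdot\>$ on $\RR^d$ are positive away from the origin. Since $\arg g_i$ is bounded, the integrand is $O(e^{-\epsilon|\xi'|-\epsilon|\xi''|})$ for some $\epsilon>0$, uniformly in $\lambda$. This proves that $L_G(\gamma)=I_G(\gamma)$.

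For the general case, let $\ell:=\sum_{F\supseteq G}\ell_F$. This form vanishes on $G$ and takes positive integer values on $A\setminus G$, so the sum in the statement is finite. Both sides of the formula vanish unless $-\ell(\gamma)\in\NN$, and we induct on this integer. If it is zero, then either $\gamma\in\CC G$, which was treated above, or both sides vanish. By \eqref{eq:contig} and the definition of $b^G_u$,
\[
\ell(\gamma)L_G(\gamma)=\sum_{a\notin G}\ell(a)c_aL_G(\gamma+a)
\qquad\text{and}\qquad
-\ell(u)b_u^G=\sum_{a\notin G}\ell(a)c_ab_{u-a}^G,
\]
where $b^G_v=0$ for $v\notin Q$. As $-\ell(u)=\ell(\gamma)$ whenever $\gamma+u\in\CC G$, the two sides of the formula obey the same recursion. This completes the induction.
\end{proof}

For $G=0$, $\gamma=0$, and positive coefficients, this is the limit computed in \cite{AHL}.

\begin{thm}\label{thm:order}
For each face $G$ and each $u_0\in Q_f$, we have $\ord_\gamma I_f=-\codim G$ for all $\gamma$ in a nonempty open subset of $-u_0+\CC G$.
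\end{thm}
\begin{proof}
The set $\Omega:=\Omega_G\cap(-u_0+\CC G)$ is nonempty and relatively open. By Proposition~\ref{pro:leading}, $L_G$ is holomorphic on $\Omega$, where it equals
\[
\int_{V_G}e^{\<s,x\>}\Bigl(\sum_rp_r(x)\prod_{i\in B_G}\Gamma(t_i+r_i)f_{i,G}(e^x)^{-t_i-r_i}\Bigr)dx,
\qquad p_r(x):=\!\!\sum_{(r,\alpha)\in u_0+\RR G}\!\!b^G_{(r,\alpha)}e^{\<\alpha,x\>}.
\]
By \eqref{eq:support}, some $p_r$ is nonzero. Its exponents differ by vectors of $V_G$, so its restriction to $V_G$ is nonzero as well.

Suppose that $L_G=0$ on $\Omega$. Since $\Omega$ is stable under translating $s$ by $\ii V_G$, injectivity of the Fourier transform shows that the parenthesis vanishes for all $x\in V_G$ and all $(t_i)_{i\in B_G}$ in an open set. The vectors $r$ that occur agree outside $B_G$, so the functions $\prod_{i\in B_G}\Gamma(t_i+r_i)$ are linearly independent. Hence every $p_r$ vanishes on $V_G$, a contradiction.
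\end{proof}

The facets of $C$ are easy to list. A face that meets every $A_i$ corresponds to a face of $\Delta$ of the same codimension, so the facets of this kind have the forms $\ell_1,\dots,\ell_N$ of \eqref{eq:BFP}. A face that misses $A_i$ lies in $\{t_i=0\}$. Hence the remaining facets have the forms $t_i$ with $i\notin\cE$, where
\[
\cE:=\Bigl\{i\ \Big|\ \dim\textstyle\sum_{i'\ne i}\Delta_{i'}<n\Bigr\}.
\]
In particular, $\cE=\{1\}$ when $m=1$. Let $S_k:=\ell_k(Q)\subseteq\NN$ and $D_k:=\max\ell_k(A)$. It is observed in \cite[\S2]{BFP} that $M_f$ can have a pole along $\ell_k=-j$ only if $j\in S_k$.

\begin{thm}\label{thm:poles}
The polar divisor of $M_f$ consists exactly of the hyperplanes
\[
\{\ell_k=-j\}\qquad\text{with }1\le k\le N\text{ and }j\in\ell_k(Q_f),
\]
each with multiplicity one. The set $\ell_k(Q_f)$ contains every $j\in S_k$ with $j\ge D_k^5$. It equals $S_k$ if the coefficients are positive, or if they avoid a certain proper algebraic subset of $\CC^A$.
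\end{thm}
\begin{proof}
By Theorems~\ref{thm:partial} and~\ref{thm:order}, the poles of $I_f$ are simple and are precisely the hyperplanes $\ell_F=-j$ with $j\in\ell_F(Q_f)$. Division by $\prod_i\Gamma(t_i)$ removes those with $\ell_F=t_i$ and no others. This proves the first assertion.

Now let $j\in S_k\setminus\ell_k(Q_f)$. For fixed $z$, consider the polynomials $P_i(y):=y^{-\nu_k^i}f_i(y^{\mu_k}z)$ in one variable $y$. The coefficient of $y^j$ vanishes in every product of the $P_i$. For generic $z$, a generic linear combination of the $P_i(y)-P_i(0)$ has support $\ell_k(A)\setminus\{0\}$. Write it as $P(y^e)$, where $e=\gcd S_k$, and put $q:=j/e$ and $D:=\deg P=D_k/e$. Then $y^q$ occurs in no power of $P$. Let $y_1,\dots,y_D$ be the roots of $P(y)=w$ in a splitting field over $\CC(w)$, and let $\delta$ be the degree of this field. Taking logarithms in $1-P(y)/w=\prod_l(1-y/y_l)$ gives
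\[
y_1^{-q}+\dots+y_D^{-q}=0.
\]
No ratio of distinct roots is constant, since the exponents of $P$ are coprime. After renumbering, there is thus a minimal vanishing subsum $y_1^{-q}+\dots+y_p^{-q}$ with $3\le p\le D$.

We use a theorem of Brownawell and Masser \cite{BM}. If $S$-units $v_1,\dots,v_p$ in a complex function field of genus $\mathsf g$ have sum zero and no proper subsum vanishes, then the height of $(v_1:\dots:v_p)$, and hence the degree of $v_1/v_2$, is at most $\binom{p-1}2\bigl(|S|+\max(0,2\mathsf g-2)\bigr)$. Take $S$ to be the set of places above $w=0$ and $w=\infty$. As $P$ has at most $D-1$ finite critical values, the Riemann--Hurwitz formula gives $2\mathsf g-2+|S|\le\delta(D-1)$. So $|S|+\max(0,2\mathsf g-2)\le\delta D$. On the other hand, the nonconstant function $y_1/y_2$ lies in $\CC(y_1,y_2)$, which has degree less than $D^2$ over $\CC(w)$. Its degree is therefore greater than $\delta/D^2$. We conclude that $q\delta/D^2<\delta D^3$, whence $j<eD^5\le D_k^5$.

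For positive coefficients there is no cancellation, and $Q_f=Q$. Each of the finitely many conditions $j\notin\ell_k(Q_f)$, with $j\in S_k$ and $j<D_k^5$, thus defines a proper algebraic subset of $\CC^A$.
\end{proof}

\begin{example}
Poles can indeed be lost. For $l\ge2$, let $f=1+P$ with
\[
P=z^{2l-1}\bigl(1+(1+\ii)z-(l-1)\ii z^2\bigr).
\]
Since $\Re f>0$ on $\RR_+$, the polynomial $f$ is completely nonvanishing. The integer $j=l(2l-1)+2$ lies in the semigroup generated by $\supp(f)$. For degree reasons, $P^l$ is the only power of $P$ that could contain $z^j$, and the coefficient there is $\binom l2(1+\ii)^2-l(l-1)\ii=0$. So $M_f$ has no pole along $s=-j$. The best threshold in Theorem~\ref{thm:poles} is therefore at least quadratic in $D_k$. We have not determined its order of growth.
\end{example}

\section{Nonvanishing in the domain of convergence}
\label{sec:nonvanishing}

Theorem~\ref{thm:order} concerns general points of each polar subspace. To reach every parameter, we must know that a convergent integral never vanishes identically in the coefficients. For real $f_i$ this follows at once from the Stone--Weierstrass theorem. For complex $f_i$ the relevant algebra need not be closed under conjugation. We get around this by deforming the contour and localizing with the Cauchy transform, a standard tool in the study of uniform algebras \cite{Sto}.

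\begin{thm}\label{thm:nonvanishing}
If $\Re\gamma\in\inter(C)$, then $I_f(\gamma+u)\ne0$ for some $u\in Q$.
\end{thm}
\begin{proof}
Suppose not. By \eqref{eq:contig}, $I(\gamma,c)=0$ for all $c\in U$, and hence $I(\gamma+u,c)=0$ for all $u\in Q$ and $c\in U$. We are therefore free to move $c$ within $U$. With $\gamma=(t,s)$, let $\omega:=e^{\<s,x\>}f(e^x)^{-t}dx$. Let $\cA$ be the unital algebra generated by the functions
\[
w_a:=e^{\<\alpha,x\>}/f_i(e^x),\qquad a=(e_i,\alpha)\in A.
\]
Our assumption says that $\int_{\RR^n}\psi\,\omega=0$ for all $\psi\in\cA$. The $w_a$ extend continuously to $X$, and they separate its points because $y_a=w_a/\sum_{a'\in A_i}w_{a'}$.

Let $f_i^*$ be obtained from $f_i$ by conjugating the coefficients. The functions $q_i:=f_i^*(e^x)/f_i(e^x)$ belong to $\cA$, and so does
\[
q:=q_1\cdots q_m=e^{\ii\vartheta},\qquad\text{where }\vartheta:=-2\sum_i\arg f_i(e^x).
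\]
For $a\in A_i$ we have $\bar w_a=\bar q\,w_a\prod_{i'\ne i}q_{i'}$. By the Stone--Weierstrass theorem, $\cA[\bar q]$ is dense in the space of continuous functions on $X$. Both $\vartheta$ and $\nabla\vartheta=-2\Im\sum_ac_aw_a\alpha$ extend continuously to $X$. At each point of $X$, the vector $\nabla\vartheta$ is the derivative of $\vartheta$ along the action of $\RR^n$. We call its zeros critical points.

\emph{Step 1: for some $c\in U$, the function $q$ is injective on the set of critical points.}
Consider the triples $(c,y,y')$ in which $y\ne y'$ are critical and $q(y)=q(y')$. They form a semialgebraic set. If it projected onto $U$, then the part for which $y$ and $y'$ lie in two suitable fixed orbits would have a projection with nonempty interior. By semialgebraic choice and generic smoothness \cite{BCR}, this part would have a smooth section over an open set. Differentiate the identity $q(y(c))=q(y'(c))$ in a direction $\dot c\in\CC^A$. The two points are critical and move within their orbits, so their motion contributes nothing. We get
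\[
\Im\sum_a\dot c_aw_a(y)=\Im\sum_a\dot c_aw_a(y')\qquad\text{for all }\dot c\in\CC^A.
\]
Thus $w_a(y)=w_a(y')$ for all $a$, contradicting $y\ne y'$.

Fix such a $c$. Let $\vartheta_0$ be the maximum of $\vartheta$ on $X$, and put $\zeta_0:=e^{\ii\vartheta_0}$. The maximum is attained at a critical point, so no critical point with $\vartheta<\vartheta_0$ has $q=\zeta_0$.

\emph{Step 2: deformation of the contour.}
By \eqref{eq:bounded}, we have $f_i(e^{x+\ii x'})/f_i(e^x)=1+O(|x'|)$ uniformly in $x\in\RR^n$, and likewise for $f_i^*$. So $\vartheta$ and the $w_a$ extend to bounded holomorphic functions on a thin tube around $\RR^n$, on which $\omega$ is holomorphic and decays exponentially. The derivatives of $\vartheta$ are bounded on a thinner tube. Choose a smooth $\rho\colon\RR\to[0,1]$ that equals $0$ on $[\vartheta_0-1,\infty)$ and $1$ on $(-\infty,\vartheta_0-2]$. For small $\epsilon>0$, set
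\[
T(x):=x+\ii\epsilon\,\rho(\vartheta(x))\nabla\vartheta(x)
\qquad\text{and}\qquad\delta:=\epsilon\,\rho(\vartheta)\,|\nabla\vartheta|^2.
\]
By Taylor's formula, $|\vartheta\circ T-\vartheta-\ii\delta|\le\delta/2$ on $\RR^n$ once $\epsilon$ is small enough. Hence $\hat q:=q\circ T$ satisfies $|\hat q|\le e^{-\delta/2}\le1$.

On the set $\{\vartheta\le\vartheta_0-1\}$, the function $\hat q$ stays away from $\zeta_0$. Indeed, along a sequence in this set with $\hat q\to\zeta_0$, we would have $\delta\to0$ and so $q\to\zeta_0$. At a limit point in $X$ this forces $\vartheta\le\vartheta_0-2\pi$, so $\rho(\vartheta)=1$ and $\nabla\vartheta=0$, contrary to Step~1. There is thus a small open disk $B$ centered at $\zeta_0$ such that $O:=\hat q^{-1}(B)$ lies in $\{\vartheta>\vartheta_0-1\}$. The open set $O\subseteq\RR^n$ is nonempty, and $T$ is the identity on it.

\emph{Step 3: localization.}
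For $\psi\in\cA$, let $\tau_\psi$ be the image under $\hat q$ of the finite complex measure $T^*(\psi\omega)$. It is supported in the closed unit disk. By Stokes' theorem and the exponential decay,
\[
\int\zeta^j\,d\tau_\psi(\zeta)=\int_{\RR^n}q^j\psi\,\omega=0\qquad\text{for all }j\in\NN.
\]
Hence the Cauchy transform of $\tau_\psi$ vanishes outside the closed unit disk. Within $B$, the support of $\tau_\psi$ lies on the arc $\{e^{\ii\theta}\mid\vartheta_0-1\le\theta\le\vartheta_0\}$, which ends at the center of $B$. The complement of this arc in $B$ is connected and meets the exterior of the unit disk. So the Cauchy transform, which is locally integrable, vanishes almost everywhere on $B$. Applying $\bar\partial$, we see that $\tau_\psi|_B=0$. In particular,
\[
\int_O\bar q^{\,j}\psi\,\omega=\int_B\bar\zeta^{\,j}\,d\tau_\psi(\zeta)=0\qquad\text{for all }j\in\NN\text{ and }\psi\in\cA.
\]
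The density of $\cA[\bar q]$ now gives $\omega|_O=0$. This is impossible, since $\omega$ vanishes nowhere.
\end{proof}

\section{The optimal meromorphic continuation}
\label{sec:main}

We can now prove \eqref{eq:intro} and read off the best form of \eqref{eq:BFP}. Let $\fm$ be the maximal ideal of $\cO_{\beta_0}$.

\begin{lem}\label{lem:krull}
Let $Y$ be a connected complex manifold, and let $\Psi(\beta,c)$ be holomorphic on $\CC^d\times Y$. The ideal of $\cO_{\beta_0}$ generated by all $\Psi(\cdot,c)$ equals the ideal generated by the $c$-derivatives of $\Psi$, of all orders, at any one point of $Y$.
\end{lem}
\begin{proof}
Let $\fa$ be an ideal. The class of $\Psi(\cdot,c)$ in the finite-dimensional space $\cO_{\beta_0}/(\fa+\fm^j)$ is holomorphic in $c$. It vanishes identically if and only if its Taylor series at one point does. Since $\fa=\bigcap_j(\fa+\fm^j)$ by Krull's intersection theorem, the two sets of generators lie in the same ideals.
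\end{proof}

For a nonzero submonoid $S\subseteq\NN$ with greatest common divisor $e$, put
\[
\Gamma_S(w):=\Gamma(w/e)\prod_{j\in e\NN\setminus S}(w+j).
\]
The product is finite. This function has no zeros, and it has simple poles exactly on $-S$.

\begin{thm}\label{thm:main}
Under Convention~\ref{conv}, there is a holomorphic function $\Psi$ on $\CC^d\times U$ such that
\begin{equation}\label{eq:optimal}
M_f(s,t)=\Psi(\beta,c)\;\frac{\prod_{k=1}^N\Gamma_{S_k}(\<\mu_k,s\>-\<\nu_k,t\>)}{\prod_{i\in\cE}\Gamma(t_i)}.
\end{equation}
Let $\beta_0\in\CC^d$ be arbitrary, and let $F_1,\dots,F_p$ be the facets that belong to $\cR(\beta_0)$.
\begin{enumerate}
\item The germs $I(\cdot,c)$ with $c\in U$ generate the same $\cO_{\beta_0}$-module as the functions $\chi_G(\beta-\beta_0)$ with $G\in\cR(\beta_0)$. Equivalently, the germs $\Psi(\cdot,c)$ generate the ideal
\[
\fa_{\beta_0}:=\bigl\<(\ell_{F_1}\cdots\ell_{F_p}\,\chi_G)(\beta-\beta_0)\ \big|\ G\in\cR(\beta_0)\bigr\>.
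\]
\item We have $\displaystyle\min_{c\in U}\,\ord_{\beta_0}\Psi(\cdot,c)=p-\max_{G\in\cR(\beta_0)}\codim G$.
\item The function $\Psi(\beta_0,\cdot)$ is not identically zero if and only if $\ell_{F_1},\dots,\ell_{F_p}$ are linearly independent and $-\beta_0\in\NN A+\CC(F_1\cap\dots\cap F_p)$. For $p=0$ the intersection is $C$.
\item If $\Xi(\beta)$ is meromorphic and $M_f/\Xi$ is entire for every $c\in U$, then $M_f/\Xi$ is the product of $\Psi$ with an entire function of $\beta$ alone.
\end{enumerate}
\end{thm}
\begin{proof}
By the list of facets in \S\ref{sec:poles}, equation \eqref{eq:optimal} says that $\Psi=I_f/\prod_F\Gamma_{\ell_F(Q)}(\ell_F(\beta))$, where $F$ runs over all facets of $C$. Near $\beta_0$, therefore,
\[
\Psi(\beta,c)=v(\beta)\,I(\beta,c)\prod_{j=1}^p\ell_{F_j}(\beta-\beta_0),
\]
with $v$ a unit that does not depend on $c$. Every facet containing a face $G\in\cR(\beta_0)$ is among the $F_j$. Hence $\ell_{F_1}\cdots\ell_{F_p}\chi_G$ is a homogeneous polynomial, of degree $p-\codim G$. By \eqref{eq:local}, $\Psi(\cdot,c)$ is entire for each $c$. The function $\Phi_f$ of \eqref{eq:BFP} is jointly holomorphic on $\CC^d\times U$ \cite[proof of Thm.~4.2]{BFP}, and locally it equals $\Psi$ times a unit and a product of affine forms in $\beta$. Dividing by these forms one at a time shows that $\Psi$ is jointly holomorphic.

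For (1), let $J$ be the module generated by the $I(\cdot,c)$. Theorem~\ref{thm:partial} shows that $J$ lies in the module generated by the $\chi_G(\beta-\beta_0)$. By Lemma~\ref{lem:krull} and \eqref{eq:contig}, $J$ contains $I_f(\beta+u)$ for all $u\in Q$. We prove that $\chi_G(\beta-\beta_0)\in J$ for $G\in\cR(\beta_0)$ by induction on $\codim G$.

Choose $u\in Q$ with $\gamma:=\beta_0+u\in\CC G$. By adding an element of $\NN(A\cap G)$ to $u$, we arrange that $\gamma\in\Omega_G$. By adding another, we arrange that $I_G(\gamma)\ne0$. This is automatic if $V_G=0$, and otherwise it is Theorem~\ref{thm:nonvanishing} for the truncations $f_{i,G}$. The expansion \eqref{eq:local} at $\gamma$ now reads
\[
I_f(\beta+u)=\varphi_G(\beta+u)\,\chi_G(\beta-\beta_0)+\sum_{G'\supsetneq G}\varphi_{G'}(\beta+u)\,\chi_{G'}(\beta-\beta_0).
\]
The faces $G'$ belong to $\cR(\beta_0)$, so the last sum lies in $J$ by induction; it is empty if $G=C$. Proposition~\ref{pro:leading} gives $\varphi_G(\gamma)=I_G(\gamma)\ne0$. Thus $\varphi_G(\beta+u)$ is a unit, and $\chi_G(\beta-\beta_0)\in J$.

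Statement (2) follows by comparing the least orders in the two sets of generators of $\fa_{\beta_0}$. The codimension of $G\in\cR(\beta_0)$ is the rank of the forms $\ell_{F_j}$ with $F_j\supseteq G$. It equals $p$ exactly when all $p$ forms are independent and $G=F_1\cap\dots\cap F_p$. So (2) implies (3).

The condition in (3) holds whenever $p\le1$, hence outside a locally finite union of affine subspaces of codimension two. In (4), write $M_f/\Xi=\Psi\,\Xi'$, where $\Xi'$ is meromorphic and independent of $c$. At each point outside that union some $\Psi(\cdot,c)$ is a unit, so $\Xi'$ is holomorphic there. By the second Riemann extension theorem, $\Xi'$ is entire.
\end{proof}

\begin{remark}
Let $\Sigma_A$ be the zero set of the principal $A$-determinant. By \cite[Thm.~4.2]{BFP}, $\Phi_f$ continues holomorphically to the product of $\CC^d$ with the universal cover of $\CC^A\setminus\Sigma_A$. By Lemma~\ref{lem:krull}, the ideal it generates does not change under this continuation. Theorem~\ref{thm:main} therefore holds for every branch near every $c\notin\Sigma_A$, whether or not the polynomials with coefficients $c$ are completely nonvanishing.
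\end{remark}

\begin{remark}
Suppose that $C$ is the cone over a simple polytope and $\beta_0=0$. The generators of $\fa_0$ indexed by rays are the numerators of the Wachspress coordinates, and the one indexed by $G=0$ is the adjoint polynomial. Kohn and Ranestad \cite{KR} study the base locus of the Wachspress coordinates as the residual arrangement of the polytope. Theorem~\ref{thm:main}(3) gives a counterpart of that arrangement which also depends on the semigroup.
\end{remark}

\begin{remark}\label{rem:necessary}
Suppose that $\dim\Delta=n$, that the $f_i$ are only known to be positive on $\RR_+^n$, and that $M_f$ converges on a nonempty open subset of $\inter(C)$. If $M_f$ has a continuation of the form \eqref{eq:BFP}, then the $f_i$ are completely nonvanishing.

Indeed, the continuation is holomorphic at all points of $\inter(C)$. By Landau's theorem, the Laplace transform of a positive measure is singular at a finite endpoint of its interval of convergence \cite[Ch.~II]{Wid}. Applying this on line segments shows that $M_f$ converges on all of $\inter(C)$. Now suppose that the truncation of $f_1$ to the face minimizing some nonzero $\mu\in\ZZ^n$ vanishes at $e^{x_0}$. Put $\nu^i:=\min_{\Delta_i}\<\mu,\cdot\>$ and $\ell:=\<\mu,s\>-\<\nu,t\>$. On the ball of radius $e^{-\lambda}$ around $x_0-\lambda\mu$, we have $f_i(e^x)=O(e^{-\lambda\nu^i})$ for all $i$, and $f_1(e^x)=O(e^{-\lambda(\nu^1+1)})$. For $\beta\in\inter(C)$, this ball contributes at least a positive constant times $e^{\lambda(t_1-n-\ell(\beta))}$ to $M_f$. Take $\beta$ near a large multiple of some $a\in A_1$ with $\ell(a)=0$. The contribution is then unbounded as $\lambda\to\infty$, a contradiction.
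\end{remark}

\section{$A$-hypergeometric functions at resonant parameters}
\label{sec:examples}

We conclude by counting the solutions that a single integral produces at a given parameter. By \eqref{eq:contig}, $\Psi(\beta,\cdot)$ solves the $A$-hypergeometric system $H_A(-\beta)$. This system consists of the toric operators $\partial_c^v-\partial_c^{v'}$ with $Av=Av'$, and of the components of $\mathbf E+\beta$, where $\mathbf E:=\sum_aa\,c_a\partial/\partial c_a$. When $\Psi(\beta_0,\cdot)$ vanishes, it is classical to look for solutions among its derivatives in $\beta$; compare \cite[\S3]{BFM}.

\begin{cor}\label{cor:solutions}
The solutions of $H_A(-\beta_0)$ of the form $(P(\partial_\beta)\Psi)(\beta_0,\cdot)$, with $P$ a polynomial, form a space of dimension $\dim_\CC\fa_{\beta_0}/\fm\fa_{\beta_0}$. If $C$ is simplicial, this is the number of minimal faces in $\cR(\beta_0)$.
\end{cor}
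\begin{proof}
Let $\lambda$ be the functional $P(\partial_\beta)|_{\beta_0}$ on $\cO_{\beta_0}$. The function $\lambda\Psi$ is killed by the toric operators, and $q(-\mathbf E)\lambda\Psi=\lambda(q(\beta)\Psi)$ for every polynomial $q$. By Theorem~\ref{thm:main}(1), $\lambda\Psi$ is thus zero exactly when $\lambda(\fa_{\beta_0})=0$, and it is a solution exactly when $\lambda(\fm\fa_{\beta_0})=0$. Every functional on $\fa_{\beta_0}/\fm\fa_{\beta_0}$ comes from some $\lambda$, because $\fa_{\beta_0}\cap\fm^j\subseteq\fm\fa_{\beta_0}$ for large $j$ by the Artin--Rees lemma. If $C$ is simplicial, the forms $\ell_F(\beta-\beta_0)$ are coordinates, and $\fa_{\beta_0}$ is generated by the monomials $\prod_{F_j\not\supseteq G}\ell_{F_j}(\beta-\beta_0)$. The minimal generators correspond to the minimal faces $G$.
\end{proof}

\begin{example}
For $f=c_1+c_2z_1+c_3z_2+c_4z_1z_2$, the cone $C$ has the facet forms $s_1$, $s_2$, $t-s_1$, and $t-s_2$. If two adjacent facets lie in $\cR(\beta_0)$, then so does their common ray. Two opposite facets meet in the face $0$, which can lie in $\cR(\beta_0)$ only if all four facets do. By Theorem~\ref{thm:main}(3), $\Psi(\beta,\cdot)$ vanishes identically if and only if
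\[
s_1,\ t-s_1\in-\NN\qquad\text{or}\qquad s_2,\ t-s_2\in-\NN.
\]
These are the parameters at which ${}_2F_1/\Gamma(t)$ in \eqref{eq:gauss} vanishes for all $c$. At the origin, $\fa_0=\<t,s_1s_2\>$. The two generators account for the solutions $1$ and $\log(c_1c_4/c_2c_3)$.
\end{example}

\begin{example}
For $f=c_1+c_2z+c_3z^3+c_4z^4$, the facet forms are $s$ and $4t-s$, and both map $Q$ onto $\NN$. So $\Psi(\beta,\cdot)$ vanishes identically if and only if $s,\,4t-s\in-\NN$ and $-\beta\notin\NN A$. The only integral point of this kind is $\beta_0=-(1,2)$, which corresponds to the rank-jumping parameter. There $\fa_{\beta_0}=\<s+2,\,4t-s+2\>$, and Corollary~\ref{cor:solutions} yields two independent solutions. This explains the decomposition that is obtained in the last section of \cite{BFP} by five integrations by parts.
\end{example}

\begin{thebibliography}{MMT23}

\bibitem[AHL21]{AHL}
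Nima Arkani-Hamed, Song He, and Thomas Lam, Stringy canonical forms, \textit{J. High Energy Phys.} (2021), no.~2, 069.

\bibitem[BFM16]{BFM}
Christine Berkesch Zamaere, Jens Forsg{\aa}rd, and Laura Felicia Matusevich, Hypergeometric functions for projective toric curves, \textit{Adv. Math.} \textbf{300} (2016), 835--867. {\tt arXiv:1412.3957}

\bibitem[BFP14]{BFP}
Christine Berkesch, Jens Forsg{\aa}rd, and Mikael Passare, Euler--Mellin integrals and $A$-hypergeometric functions, \textit{Michigan Math. J.} \textbf{63} (2014), 101--123. {\tt arXiv:1103.6273}

\bibitem[BCR98]{BCR}
Jacek Bochnak, Michel Coste, and Marie-Fran\c{c}oise Roy, \textit{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem[BM86]{BM}
W.~Dale Brownawell and David Masser, Vanishing sums in function fields, \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{100} (1986), 427--434.

\bibitem[Ful93]{Ful}
William Fulton, \textit{Introduction to Toric Varieties}, Princeton University Press, Princeton, NJ, 1993.

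\bibitem[KU10]{KU}
Toshiaki Kaneko and Takahiro Ueda, A geometric method of sector decomposition, \textit{Comput. Phys. Commun.} \textbf{181} (2010), 1352--1361.

\bibitem[KR20]{KR}
Kathl\'en Kohn and Kristian Ranestad, Projective geometry of Wachspress coordinates, \textit{Found. Comput. Math.} \textbf{20} (2020), 1135--1173.

\bibitem[MMT23]{MMT}
Saiei-Jaeyeong Matsubara-Heo, Sebastian Mizera, and Simon Telen, Four lectures on Euler integrals (2023). {\tt arXiv:2306.13578}

\bibitem[NP13]{NP}
Lisa Nilsson and Mikael Passare, Mellin transforms of multivariate rational functions, \textit{J. Geom. Anal.} \textbf{23} (2013), 24--46. {\tt arXiv:1010.5060}

\bibitem[Pol26]{Pol}
Andres Poldaru, Expansion by regions derivation from the Mellin transform (2026). {\tt arXiv:2607.26291}

\bibitem[Sai01]{Sai}
Mutsumi Saito, Isomorphism classes of $A$-hypergeometric systems, \textit{Compositio Math.} \textbf{128} (2001), 323--338.

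\bibitem[Sal24]{Sal}
Giulio Salvatori, The tropical geometry of subtraction schemes (2024). {\tt arXiv:2406.14606}

\bibitem[Sch26]{Sch}
Oliver Schnetz, Singular parametric integration (2026). {\tt arXiv:2612.37029}

\bibitem[Sto07]{Sto}
Edgar Lee Stout, \textit{Polynomial Convexity}, Birkh\"auser, Boston, MA, 2007.

\bibitem[Wid41]{Wid}
David V. Widder, \textit{The Laplace Transform}, Princeton University Press, Princeton, NJ, 1941.

\end{thebibliography}
\end{document}
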